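\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Theorem}[Proposition]{Theorem}
\newcommand{\ir}{\mathrm{i}}
\newcommand{\eE}{\mathsf{e}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\tr}{\operatorname{tr}}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\LARGE\bf Closed $\boldsymbol Y$-systems of logarithmic size\\[0.2cm] for the dilute $\boldsymbol{A_2^{(2)}}$ loop models}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Morin-Duchesne and Pearce closed the $Y$-system of the dilute $A_2^{(2)}$ loop models at roots of unity. Their number of nodes grows linearly with the denominator $r$ of $\lambda/\pi$. We construct a family of closed $Y$-systems for the same transfer tangles, labelled by continued fractions and with the crossing symmetry built in. The number of nodes is at most five times the sum of the partial quotients. The simplest member has $\lfloor r/2\rfloor+1$ nodes and is always smaller than the known system. For ${\cal DLM}(p,p')$ with $p\equiv2\bmod4$, it has $(p'+1)/2$ nodes instead of $p'+2$. Another member has only $O(\log r)$ nodes and $O(\log r)$ factors in all of its equations together. We prove that this order for the number of factors is optimal, and we give the general solution of each system.
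\end{abstract}

\noindent\textbf{Keywords:} Loop models, $Y$-systems, roots of unity, continued fractions

\section{Introduction}

The commuting transfer matrices of a Yang-Baxter integrable lattice model satisfy functional equations, and much of our knowledge of their spectra comes from these equations. Fusion produces an infinite hierarchy that can be recast as a $Y$-system~\cite{Zam,KP}. If the crossing parameter $\lambda$ is a rational multiple of $\pi$, the $Y$-system can be closed on finitely many functions, called its nodes. There is more than one way to do this. For the $A_1^{(1)}$ models, the systems used in the Thermodynamic Bethe Ansatz (TBA) follow the continued fraction of $\pi/\lambda$, and their number of nodes is essentially the sum of the partial quotients~\cite{TS,Tateo,KSS}.

Less is known for the twisted algebra $A_2^{(2)}$. For $\lambda=\frac{(b-a)\pi}{2b}$ with $a$ and $b$ coprime, Morin-Duchesne and Pearce~\cite{MDP} derived a closed $Y$-system with $b+2$ nodes for the dilute loop models on the cylinder. It is a folding of the $A_2^{(1)}$ system of~\cite{MDPR}, and it was later extended to the strip~\cite{BMS}. Its TBA analysis was carried out in~\cite{MDKP} for the two series $\lambda=\frac{\pi}{2b}$ and $\lambda=\pi-\frac{\pi}{2b}$. In field theory, Dorey, Pocklington and Tateo~\cite{DPT} conjectured $A_2^{(2)}$ systems governed by continued fractions at the points related to unitary minimal models, and left the other rational points open.

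In this paper, we derive continued-fraction $Y$-systems for the $A_2^{(2)}$ loop models at every root of unity covered by~\cite{MDP}. Let $r$ be the denominator of $\lambda/\pi$. For each multiple $L$ of $r$ and each $c\le L/2$ coprime to $L$, we obtain a closed system with at most $5S$ nodes, where $S$ is the sum of the partial quotients of $L/c$. Three choices stand out. The choice $(L,c)=(r,1)$ gives $\lfloor r/2\rfloor+1$ nodes, which is always fewer than $b+2$ and is less than half of it for $r$ odd. The choice $L/c=\pi/\lambda$ gives an $A_2^{(2)}$ counterpart of the systems of~\cite{TS,Tateo,KSS}. A third choice gives $O(\log r)$ nodes. If the size of a system is the total number of factors in its equations, this last system has the smallest possible size up to a constant factor.

Our construction borrows several known ideas. The determinant form of fused transfer matrices is standard~\cite{KLWZ}, and alternating chains of points and lines appear in~\cite{FT}. A $Q$ function is used to terminate a $Y$-system in~\cite{Suzuki}, and is built from fused $s\ell(2)$ transfer matrices in~\cite{FMP}. The description of the $s\ell(2)$ systems by cross-ratios and flips of triangulations is due to Gliozzi and Tateo~\cite{GT} and Nakanishi and Stella~\cite{NS}. The coordinates for flags, with their flips and duality, are those of Fock and Goncharov~\cite{FG1,FG2}, and triangles with two adjacent flags occur in~\cite{SW}. The passage from mutations to a $Y$-system follows~\cite{FZ,Nak}. The feature specific to $A_2^{(2)}$ is that a shift of $u$ by $\lambda$ exchanges points and lines. Our sequences of mutations implement this exchange, so that no folding condition has to be imposed afterwards.

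Section~\ref{sec:model} recalls the functional equations of~\cite{MDP}. Section~\ref{sec:minors} writes the fused transfer tangles as minors, and Section~\ref{sec:calc} gives the local relations between these minors. The closed $Y$-systems are presented in Section~\ref{sec:Y}, where the main results are Theorems~\ref{thm:main} and~\ref{thm:size}. Section~\ref{sec:concl} lists what remains open. The proofs are collected in the appendix.

\section{The dilute $\boldsymbol{A_2^{(2)}}$ loop models}\label{sec:model}

This section states the results of~\cite[Sections 5 and 6]{MDP} that we use. Nothing else about the models is needed.

The single-row transfer tangle $T(u)$ on $N$ sites, with inhomogeneities $\xi_1,\dots,\xi_N$, belongs to the periodic dilute Temperley-Lieb algebra. It is a Laurent polynomial in $\eE^{\ir u}$ with commuting coefficients, and it has period $\pi$. A subscript $k$ denotes the shift $u\to u+k\lambda$, and
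\begin{equation}
f_k=\prod_{j=1}^N\frac{\sin(u-\xi_j+k\lambda)}{(\sin2\lambda\sin3\lambda)^{1/2}},\qquad \sigma=(-1)^N .
\end{equation}
The fused tangles $T^{m,n}$, with $T^{1,0}=T$, have the crossing symmetry
\begin{equation}\label{eq:cross}
T^{0,m}_0=T^{m,0}_1,\qquad m\ge1 .
\end{equation}
We set $T^{0,0}_0=f_{-3}f_{-2}$ and, for $m,n\ge1$,
\begin{equation}
\begin{aligned}
U^{0,0}_0&=f_{-3}f_{-2}f_{-1},& U^{m,0}_0&=\sigma^mf_{2m-1}T^{m,0}_0,\\
U^{0,n}_0&=\sigma^nf_{-3}T^{0,n}_0,\qquad& U^{m,n}_0&=\sigma^{m+n}T^{m,n}_0 .
\end{aligned}
\end{equation}
A tangle with a label $-1$ is zero. In this notation, all the cases of the fusion hierarchy are contained in three relations, valid for $m,n\ge1$:
\begin{subequations}\label{eq:FH}
\begin{align}
U^{m,0}_0U^{0,n}_{2m}&=U^{0,0}_{2m}U^{m,n}_0+U^{m-1,0}_0U^{0,n-1}_{2m+2},\\
U^{m,0}_0U^{1,0}_{2m}&=U^{0,0}_{2m}U^{m+1,0}_0+U^{0,0}_{2m+2}U^{m-1,1}_0,\\
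U^{0,1}_0U^{0,n}_{2}&=U^{0,0}_{2}U^{0,n+1}_0+U^{0,0}_{0}U^{1,n-1}_2 .
\end{align}
\end{subequations}
The infinite $Y$-system, with $t^0=0$, is
\begin{equation}\label{eq:Yinf}
t^m_0t^m_2=\frac{(1+t^{m-1}_2)(1+t^{m+1}_0)}{1+1/t^m_1},\qquad
t^m_0=\frac{T^{m+1,0}_0T^{m-1,0}_2}{\sigma^mf_{-3}f_{2m}T^{m,0}_1},\qquad m\ge1 .
\end{equation}

From now on, $\lambda=\frac{(b-a)\pi}{2b}\in(0,\pi)$ with $\gcd(a,b)=1$. The denominator of $\lambda/\pi$ is $r=2b$ if $b-a$ is odd, and $r=b$ if $b-a$ is even. In both cases $\operatorname{lcm}(2,r)=2b$. For the model ${\cal DLM}(p,p')$, where $\lambda=\frac{(2p'-p)\pi}{4p'}$, the denominator $r$ is odd exactly when $p\equiv2\bmod4$, and then $r=p'$. As in~\cite{MDP}, we exclude $\lambda=\frac\pi3,\frac\pi2,\frac{2\pi}3$, so that $r\ge4$.

With $\epsilon=\sigma^{b-a}$, we have $f_{k+2b}=\epsilon f_k$. The closure relations of the hierarchy read, for all $b\ge2$,
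\begin{equation}\label{eq:closure}
U^{0,b}_0-U^{1,b-2}_0+U^{0,b-3}_2=\epsilon K\,U^{0,0}_0,\qquad
U^{b,0}_0-U^{b-2,1}_2+U^{b-3,0}_4=K\,U^{0,0}_0 .
\end{equation}
Here $K=\kappa+1+\kappa^{-1}$ is independent of $u$. In~\cite{MDP}, $K$ and $\kappa$ are denoted by $\sigma^a\boldsymbol J$ and $\eE^{\ir\boldsymbol\Lambda}$. On the standard module with $d$ defects and twist $\omega$, the braid limit is a scalar:
\begin{equation}\label{eq:braid}
\lim_{u\to\ir\infty}\frac{T_0}{f_{-3}f_{-2}}=\sigma\eE^{-2\ir N\lambda}(\eta+1+\eta^{-1}),\qquad
\eta=\omega\,\eE^{-\ir(\pi-2\lambda)d},
\end{equation}
and we may take $\kappa=\eta^b$.

\section{Transfer tangles as minors}\label{sec:minors}

\subsection{Points and lines}

Let $\cR$ be the commutative algebra generated by the coefficients of $T(u)$ and by $\kappa^{\pm1}$, over the field of rational functions of $\eE^{\ir u}$. We use the bilinear dot and cross products on $\cR^3$.

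\begin{Proposition}\label{prop:vectors}
There are vectors $v_j\in\cR^3$, $j\in\Z$, such that for all $j$ and all $m,n\ge0$,
\begin{equation}\label{eq:dict}
\begin{gathered}
v_{j-1}\times v_{j+1}=f_{j-4}\,v_j,\qquad v_j\cdot v_{j+2m+3}=\sigma^mT^{m,0}_j,\\
\det(v_j,v_{j+2m+2},v_{j+2m+2n+4})=U^{m,n}_j .
\end{gathered}
\end{equation}
There is a matrix $M$ with characteristic polynomial $(x-\kappa)(x-1)(x-\kappa^{-1})$ such that $v_{j+2b}=\epsilon Mv_j$ for $j$ even and $v_{j+2b}=\epsilon M^{-\mathsf T}v_j$ for $j$ odd.
\end{Proposition}

The even vectors are the vertices of a polygon in the projective plane, and the odd vectors are its sides. The crossing symmetry is the reason why \eqref{eq:dict} has the same form for both parities. We define
\begin{equation}
q_j=v_{j+4b}-\epsilon(1+\kappa^{-1})v_{j+2b}+\kappa^{-1}v_j,\qquad j=0,1 .
\end{equation}
Thus $q_0=(M-1)(M-\kappa^{-1})v_0$, and $q_1$ is obtained in the same way from $M^{-\mathsf T}$ and $v_1$. The Cayley-Hamilton theorem gives
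\begin{equation}\label{eq:q}
Mq_0=\kappa q_0,\qquad M^{-\mathsf T}q_1=\kappa q_1,\qquad q_0\cdot q_1=0 .
\end{equation}

\subsection{Framed chains}

A \emph{framed chain} is a family of vectors $v_j,q_0,q_1$ such that
\begin{equation}
v_{j-1}\times v_{j+1}=v_j,\qquad q_0\cdot q_1=0 .
\end{equation}
We obtain one from the loop model by multiplying each $v_j$ by a scalar function $\mu_j$, where $\mu_{j-1}\mu_{j+1}f_{j-4}=\mu_j$. The \emph{minors} of a framed chain are the pairings and the determinants
\begin{equation}
\br{i,k}=v_i\cdot v_k,\quad Q_i=v_i\cdot q_{i+1},\quad
\br{i,j,k}=\det(v_i,v_j,v_k),\quad \br{i,j,\infty}=\det(v_i,v_j,q_i).
\end{equation}
The index of $q$ is read modulo $2$. In a pairing, $k-i$ is odd and at least $3$. In a determinant, the indices increase and have equal parities. For the loop model, each minor is a linear combination of at most three fused transfer tangles.

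Like that of~\cite{MDP}, our $Y$-systems involve quotients of tangles. They are understood in any representation, or for any eigenvalue, where the minors that we use are invertible. Expanding $v_j=(v_{j-2}\times v_j)\times(v_j\times v_{j+2})$ then shows that $\br{i,i+3}=1$ for all $i$.

A \emph{gauge transformation} acts by some $g\in SL_3$ on the even vectors and by $g^{-\mathsf T}$ on the odd ones. It also multiplies $v_j$ by $\mu_j$ and $q_j$ by $\rho_j$, where these factors are invertible and $\mu_{j-1}\mu_{j+1}=\mu_j$. An \emph{invariant} is a gauge-invariant ratio of products of minors. Two examples are
\begin{equation}\label{eq:a}
t^m_0=\frac{\br{0,2m+5}\br{2,2m+3}}{\br{1,2m+4}},\qquad
\af_j=\frac{Q_{j-2}Q_{j+1}}{Q_{j-1}Q_{j+2}} .
\end{equation}
By \eqref{eq:dict}, the first agrees with \eqref{eq:Yinf}.

\begin{Proposition}\label{prop:cov}
For the framed chain of the loop model, every invariant has period $\pi$ in $u$, and adding one to all of its indices has the same effect as the shift $u\to u+\lambda$. Moreover,
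\begin{equation}\label{eq:aprod}
\prod_{k=0}^{b-1}\af_{j+2k}=\kappa,\qquad j\in\Z .
\end{equation}
On a standard module whose twist is not a root of unity, all the minors are invertible. The braid limit is then a framed chain with nonzero minors and $\af_j=\eta$.
\end{Proposition}

The closure relations \eqref{eq:closure} say that $\tr M=\tr M^{-1}=K$. The next result shows that \eqref{eq:aprod} retains this information.

\begin{Proposition}\label{prop:conv}
Every sequence of nonzero complex numbers $\af_j$ comes from a framed chain, which is unique up to gauge. If \eqref{eq:aprod} holds, then $v_{j+2b}$ is proportional to $Mv_j$ for all even $j$, for some matrix $M$ with eigenvalues $\kappa,1,\kappa^{-1}$.
\end{Proposition}

\section{Triangulations and local relations}\label{sec:calc}

\subsection{Variables and mutations}

Consider the polygon with vertices $\dots,-1,0,1,\dots,\infty$ in cyclic order. We attach the flag $F_k=\{v_{k-1},v_k\}$ to the vertex $k$, and the flag $F_\infty=\{q_0,q_1\}$ to $\infty$. The edge $(i,k)$ has length $|k-i|$, which is infinite if one end is $\infty$. We use three kinds of triangles:
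\begin{itemize}
\item a \emph{small} triangle has all its sides of length at most $3$;
\item a \emph{thin} triangle has one side of length $1$ and two of length at least $3$;
\item a \emph{thick} triangle has all its sides of length at least $3$, and is assigned a \emph{colour}, even or odd.
\end{itemize}
A triangle with a side $(j,j+2)$ and two sides of length at least $3$ is always \emph{split}: the edge $(j,j+2)$ is replaced by the edge from $j+1$ to the third vertex, which gives two thin triangles. A translation by $k$ adds $k$ to the colours modulo $2$.

An edge of length at least $3$ carries the two pairings between the vectors of its two flags. A thick triangle carries the determinant of the three vectors of its flags whose parity is its colour. These minors are the \emph{variables} of the triangulation, except that the pairings $\br{i,i+3}$ are replaced by $1$. A pairing carried by several edges counts as one variable.

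We treat the variables as formal symbols and use a wedge product with $A\wedge B=-B\wedge A$ and $AB\wedge C=A\wedge C+B\wedge C$. For a thick triangle with vertices labelled $1,2,3$ in cyclic order, let $p_i$ be the vector of the $i$-th flag whose parity is the colour, and let $l_i$ be the other vector. We set $E_{ij}=l_i\cdot p_j$, $D=D_{123}=\det(p_1,p_2,p_3)$ and
\begin{equation}\label{eq:thick}
\Omega_{\rm thick}=\sum_{\rm cyclic}\Big(D\wedge\frac{E_{12}}{E_{21}}+E_{12}\wedge E_{13}+\tfrac12E_{12}\wedge E_{21}\Big).
\end{equation}
Let $P^k_i$ be the pairing of $v_i$ with the vector of $F_k$ of opposite parity. For a thin triangle with short side $(j,j+1)$ and third vertex $k$, we set
\begin{equation}\label{eq:thin}
\Omega_{\rm thin}=P^k_{j-1}\wedge P^k_{j+1}+\tfrac12P^k_j\wedge\frac{P^k_{j-1}}{P^k_{j+1}} .
\end{equation}
Let $\Omega$ be the sum of these expressions over all the thick and thin triangles. Its coefficients are integers, because an edge with two variables receives one half-integer term from each side. For each variable $A$, we define a Laurent monomial $X_A$ by
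\begin{equation}
\Omega=X_A\wedge A+\Omega_0,\qquad\text{with $X_A$ and $\Omega_0$ free of $A$.}
\end{equation}

Suppose that $X_A=G_+/G_-$, where $G_\pm$ are products of variables, and that a minor $A'$ satisfies
\begin{equation}
AA'=G_++G_- .
\end{equation}
The \emph{mutation} with ratio $Y=G_+/G_-$ replaces $A$ by $A'$ and $\Omega$ by
\begin{equation}\label{eq:mut}
\Omega'=\frac{G_-}{G_+}\wedge A'+\Omega_0+G_+\wedge G_- .
\end{equation}
Its inverse is the mutation of $A'$ with ratio $1/Y$. If another variable $B$ occurs $d_\pm$ times in $G_\pm$, then \eqref{eq:mut} multiplies $X_B$ by $(AA'/G_-)^{d_+}(AA'/G_+)^{-d_-}$. The values of the monomials therefore change by the usual rule~\cite{FZ}:
\begin{equation}\label{eq:Xmut}
X'_{A'}=\frac1Y,\qquad X'_B=X_B\,\frac{(1+Y)^{d_+}}{(1+1/Y)^{d_-}},\qquad Y=X_A .
\end{equation}

\subsection{Local relations}

A \emph{flip} replaces one diagonal of a quadrilateral by the other. Each relation below is written in the order $AA'=G_++G_-$.

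\begin{Proposition}\label{prop:local}
The following moves are realised by mutations.
\begin{itemize}
\item[(a)] A \emph{switch} changes the colour of a thick triangle. It is one mutation, with
\begin{equation}\label{eq:switch}
D\,\det(l_1,l_2,l_3)=E_{21}E_{32}E_{13}+E_{12}E_{23}E_{31}.
\end{equation}
\item[(b)] A \emph{thin flip} replaces $(i+1,k+1)$ by $(i,k)$ in the quadrilateral $(i,i+1,k,k+1)$, where $k-i\ge4$. For $k-i$ even, it changes neither the variables nor $\Omega$. For $k-i$ odd, it is one mutation, with
\begin{equation}\label{eq:ladder}
\br{i+1,k+1}\br{i-1,k-1}=\br{i-1,k+1}\br{i+1,k-1}+\br{i,k}.
\end{equation}
\item[(c)] A \emph{slide} replaces $(i,j+1)$ by $(j,k)$ in a quadrilateral $(i,j,j+1,k)$, listed in cyclic order, whose other three sides have length at least $3$. The thick triangle has the colour of $j$ before and after the move, so its determinant $D$ is unchanged. The slide is one mutation, with
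\begin{equation}\label{eq:slide}
P^i_{j+1}P^k_{j-1}=P^i_{j-1}P^k_{j+1}+D .
\end{equation}
\item[(d)] A \emph{thick flip} replaces the triangles $123$ and $134$ by $124$ and $234$, where all four are thick and of one colour. It consists of four mutations. The relation
\begin{equation}\label{eq:flip}
E_{13}D_{124}=E_{12}D_{134}+E_{14}D_{123}
\end{equation}
and its cyclic images are used to remove $E_{13}$ and $E_{31}$, and then in reverse to create $E_{24}$ and $E_{42}$.
\end{itemize}
\end{Proposition}

In each case, the ratio $Y$ is an invariant and $G_+G_-$ has at most six factors. Relation \eqref{eq:ladder} is the $T$-system of~\cite{MDP}, and its ratio is $t^m_{i-1}$ for $k-i=2m+3$. We use the same names for the inverse moves.

\section{Closed $\boldsymbol Y$-systems at roots of unity}\label{sec:Y}

\subsection{The sweep}

Fix a multiple $L$ of $r$ and an integer $c$ coprime to $L$, with $1\le c\le L/2$. Let $S$ be the sum of the partial quotients of $L/c$. We define $\gamma$, $\delta$ and $\ell$ by
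\begin{equation}
c\gamma\equiv1\bmod L,\quad 0<\gamma<L,\qquad \delta=\gamma\lambda,\qquad 2\ell=\operatorname{lcm}(2,L).
\end{equation}
For $k\in\Z$, give the vertex $j$ the height $(j-k)c\bmod L$, taken in $\{0,\dots,L-1\}$. In the graph $\cT_k$, two integers are joined if every integer strictly between them is higher than both. The vertices of height $0$ are also joined to $\infty$. Clearly, $\cT_k$ is the translate of $\cT_0$ by $k$ and depends only on $k\bmod L$.

The \emph{sweep at $0$} is the following sequence of flips of $\cT_\gamma$. Each flip is performed together with all its translates by $L\Z$. Start from $x=y=1$, $H=c$ and $H'=L-c$, and repeat:
\begin{itemize}
\item If $H>H'$, flip $(-y,x)$ in the quadrilateral $(-y,0,x,x+y)$. Replace $(x,H)$ by $(x+y,H-H')$.
\item If $H<H'$, flip $(-y,x)$ in the quadrilateral $(-x-y,-y,0,x)$. Replace $(y,H')$ by $(x+y,H'-H)$.
\item If $H=H'$, flip $(-y,x)$ in $(-y,0,x,\infty)$, then flip $(x,\infty)$ in $(0,x,L,\infty)$, and stop.
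\end{itemize}
This is the subtractive Euclidean algorithm, and it makes $S$ flips. The sweep at $k$ is its translate by $k$.

\begin{Proposition}\label{prop:sweep}
The graphs $\cT_k$ are triangulations, and the sweep at $k$ takes $\cT_{k+\gamma}$ to $\cT_k$. After splitting, the triangulations can be coloured, compatibly with translations, so that the sweep is a sequence of $n\le5S$ mutations from Proposition~\ref{prop:local}.
\end{Proposition}

The switches are placed as follows. Before a slide, we switch the thick triangle if it has the wrong colour. Before a thick flip of two triangles with different colours, we switch the one that does not contain the vertex $0$. Each thick triangle of $\cT_k$ has the colour that it received from the sweep that created it.

\subsection{The $\boldsymbol Y$-system}

The nodes of the $Y$-system are the ratios $Y_1(u),\dots,Y_n(u)$ of the mutations in the sweep at $0$. At time $\tau\in\Z$, we perform the sweep at $-\tau\gamma$. By Proposition~\ref{prop:cov}, its ratios are $Y_j(u-\tau\delta)$.

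Consider the variable created by mutation $i$ at time $0$. As shown in the appendix, it is later removed, say by mutation $i'$ at time $\tau_i$. Let $I_i^\pm$ be the list, with multiplicities, of the pairs $(j,\tau)$ such that mutation $j$ at time $\tau$ takes place between these two events and has this variable in its $G_\pm$. We also define
\begin{equation}\label{eq:Z}
Z(u)=\prod_A X_A ,
\end{equation}
where $A$ runs over the variables of $\cT_0$ that contain $q_1$, modulo translations by $2\ell$. There are at most three of them.

\begin{Theorem}\label{thm:main}
(i) The $n\le5S$ functions $Y_i(u)$ of the dilute $A_2^{(2)}$ loop model satisfy the closed $Y$-system
\begin{subequations}\label{eq:main}
\begin{align}
Y_i(u)\,Y_{i'}(u-\tau_i\delta)&=\frac{\prod_{(j,\tau)\in I_i^+}\big(1+Y_j(u-\tau\delta)\big)}{\prod_{(j,\tau)\in I_i^-}\big(1+1/Y_j(u-\tau\delta)\big)},\qquad i=1,\dots,n,\label{eq:std}\\
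Z(u)&=\kappa^{\ell/b}.\label{eq:norm}
\end{align}
\end{subequations}
The map $i\mapsto i'$ is a permutation and $0\le\tau\le\tau_i\le3c$. The right sides of \eqref{eq:std} have at most $6n$ factors in total. The quantity $Z$ is a product of shifted factors $1/Y_j$, $1+Y_j$ and $(1+1/Y_j)^{-1}$, whose number is bounded by an absolute constant.

(ii) The solutions of \eqref{eq:std}, seen as sequences indexed by $\tau\in\Z$ with values in $\mathbb C\setminus\{0,-1\}$, are parameterised birationally by the $L$-periodic sequences $\af_j$. The solution attached to $\af$ consists of the ratios of its framed chain. Under this parameterisation, \eqref{eq:norm} becomes $\prod_{k=0}^{\ell-1}\af_{j+2k}=\kappa^{\ell/b}$ for all $j$.
\end{Theorem}

For $L=r$, the last condition is \eqref{eq:aprod}. By Proposition~\ref{prop:conv}, the system then encodes exactly the period $\pi$ and the closure of the fusion hierarchy. For $L>r$ and a $\pi$-periodic meromorphic function $\af(u)$, the condition gives \eqref{eq:aprod} up to a constant root of unity, which is fixed by the braid limit.

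The sweep begins with thin flips, so the functions $t^m$ with $(2m+3)c<L$ are among the nodes. If $L=r$ and $\lambda=c\pi/r$, then $\delta\equiv\pi/r$ modulo $\pi$. The system then follows the continued fraction of $\pi/\lambda$, and the shifts in \eqref{eq:std} are at most $3\lambda$. The same holds with $\pi-\lambda$ in place of $\lambda$ and $\delta\equiv-\pi/r$. For example, $\lambda=\frac{377\pi}{987}$ has $S=15$. This gives at most $75$ nodes, against $989$ in~\cite{MDP}.

\subsection{The case $\boldsymbol{c=1}$}

Let $(L,c)=(r,1)$ and write $r=2h+e$ with $e\in\{0,1\}$. The mutations of the sweep are $h-2$ thin flips, two slides and one switch. We set
\begin{equation}
B_j=\br{j,j+2h-1},\qquad C_j=\br{j,j+2h+1},\qquad W_j=\br{j,j+2h,\infty}.
\end{equation}
Up to shifts, the nodes are $t^1,\dots,t^{h-2}$ and the functions $w,\bar w,s$ given by
\begin{subequations}\label{eq:wws}
\begin{align}
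w_0&=\frac{B_0Q_{2h+1}}{W_0},& \bar w_0&=\frac{B_1Q_{-1}}{W_0},& s_0&=\frac{B_0Q_{-1}Q_{2h}}{C_{-1}Q_0Q_{2h-1}},\\
1+w_0&=\frac{C_0Q_{2h-1}}{W_0},& 1+\bar w_0&=\frac{C_{-1}Q_1}{W_0},& 1+s_0&=\frac{W_{-1}W_0}{C_{-1}Q_0Q_{2h-1}} .
\end{align}
\end{subequations}
The second line follows from \eqref{eq:slide} and \eqref{eq:switch}. The closed system consists of \eqref{eq:Yinf} for $1\le m\le h-2$, with the substitution
\begin{equation}\label{eq:sub}
1+t^{h-1}_0=(1+\bar w_1)(1+w_2)(1+s_2),
\end{equation}
and of the three equations
\begin{subequations}\label{eq:three}
\begin{gather}
w_0\bar w_1=\frac{1+t^{h-2}_0}{1+1/s_1},\qquad\qquad
s_0s_1=\frac1{(1+1/w_0)(1+1/\bar w_0)},\\
w_{2+e}\,\bar w_0=\frac{(1+w_e)(1+\bar w_2)(1+s_2)(1+s_{1+e})}{(1+1/s_1)(1+1/s_{2+e})}.
\end{gather}
\end{subequations}
Equations \eqref{eq:sub} and \eqref{eq:three} can be checked directly. One uses \eqref{eq:wws}, the relations $1+t^{h-2}_0=B_0B_2/B_1$ and $1+t^{h-1}_0=C_0C_2/C_1$, and the periodicity to replace the shift $e$ by $-2h$.

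For $r$ even, $Z=X_{Q_0}$. For $r$ odd, $Z$ is the product of
\[
X_{W_0}=s_0(1+1/w_0),\qquad X_{Q_{-1}}=\frac{1+\bar w_0}{w_1(1+1/s_1)},\qquad X_{Q_0}=\frac{\bar w_{-1}(1+1/s_0)}{1+w_0}.
\]
Up to a shift, \eqref{eq:norm} then reads
\begin{equation}
\begin{aligned}
\kappa\,w_0&=s_0(1+\bar w_0),&\qquad& r\text{ even},\\
\kappa\,w_0w_1(1+1/s_1)&=\bar w_{-1}(1+\bar w_0)(1+s_0),&& r\text{ odd}.
\end{aligned}
\end{equation}
The first line also follows by substituting \eqref{eq:wws} and comparing with \eqref{eq:aprod} for $j=1$. The system has $h+1$ nodes. This equals $b+1$ for $r$ even and $(b+1)/2$ for $r$ odd.

\subsection{The smallest closed systems}

Consider any finite system in which each equation sets a product of factors equal to a constant. A factor is $Y^{\pm1}$ or $(1+\zeta Y^{\pm1})^{\pm1}$, where $Y$ is a shifted unknown and $\zeta$ is a constant. The \emph{size} of the system is the total number of factors. Counting the nodes alone would not do, because \eqref{eq:aprod} has one unknown but $b$ factors. The system of~\cite{MDP} has size of order $b$, and \eqref{eq:main} has size at most $40S+O(1)$.

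Fix a value of $\kappa$ that is not a root of unity. There are $b$ braid limits compatible with it, one for each solution of $\eta^b=\kappa$. We say that a system \emph{resolves the braid limits} if these give $b$ distinct solutions that are isolated among its constant solutions. A system without this property either confuses different eigenvalues or has a continuum of constant solutions.

\begin{Theorem}\label{thm:size}
(i) Let $\psi(r)=r\prod_{p|r}(1+1/p)$, with the product taken over primes. For every $r\ge4$, one can choose $L$ and $c$ so that
\begin{equation}
n<10\log_2\big(\psi(r)+2\big)+5=(10+o(1))\log_2r .
\end{equation}
The system \eqref{eq:main} then has size $O(\log r)$.

(ii) Each system \eqref{eq:main} resolves the braid limits. Every system that resolves the braid limits has size at least $\log_2b\ge\log_2r-1$.
\end{Theorem}

Part (i) may use $L>r$. For $L=r$, minimising $S$ is a classical problem in number theory. There is always a $c$ coprime to $r$ with $S=O(\log r\log\log r)$, see~\cite{ABH}. Zaremba's conjecture states that some such $c$ has partial quotients bounded by an absolute constant, which gives $S=O(\log r)$. A proof is presented in the recent preprint~\cite{Zhang}, building on~\cite{Shk}. Our theorems do not depend on these results.

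\section{Conclusion}\label{sec:concl}

We have constructed closed $Y$-systems for the dilute $A_2^{(2)}$ loop models from continued fractions. They reduce the number of nodes at every root of unity considered in~\cite{MDP}, and they show that the smallest size of a closed system that resolves the braid limits is of order $\log r$. We have not determined the best constant.

All of our results are algebraic. To turn \eqref{eq:main} into TBA integral equations, one must know the zeros and poles of the eigenvalues of the $Y_i$ in suitable strips, and we have not studied these. By analogy with~\cite{KSS}, the choice $L/c=\pi/\lambda$ is the natural candidate for extending~\cite{MDKP} to other roots of unity. It would also be interesting to compare it with the systems conjectured in~\cite{DPT}.

\appendix

\section{Proofs}

\subsection{Minors and framed chains}

\begin{proof}[Proof of Proposition~\ref{prop:vectors}]
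Choose $v_0,v_2,v_4$ with determinant $U^{0,0}_0$. Define the other even vectors by
\begin{equation}\label{eq:rec}
U^{0,0}_{j+2}\,v_j-U^{1,0}_jv_{j+2}+U^{0,1}_jv_{j+4}-U^{0,0}_jv_{j+6}=0,
\end{equation}
and define the odd vectors by the first formula in \eqref{eq:dict}.

Let $j$ be even. Taking the determinant of \eqref{eq:rec} with two of its vectors gives the third formula in \eqref{eq:dict} for $m+n\le1$. With $U^{m,n}$ replaced by the determinants, the relations \eqref{eq:FH} are three-term Pl\"ucker relations, with common vectors $v_{2m+2}$, $v_{2m+4}$ and $v_2$ respectively. Since $U^{0,0}$ is invertible, the third formula follows by induction on $m+n$.

Its case $n=0$ is the second formula for $j$ even. For $j$ odd, \eqref{eq:cross} gives
\[
f_{j-4}\,v_j\cdot v_{j+2m+3}=\det(v_{j-1},v_{j+1},v_{j+2m+3})=U^{0,m}_{j-1}=\sigma^mf_{j-4}T^{m,0}_j .
\]
The first formula for $j$ even follows from
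\[
f_{j-5}f_{j-3}\,v_{j-1}\times v_{j+1}=(v_{j-2}\times v_j)\times(v_j\times v_{j+2})=U^{0,0}_{j-2}\,v_j .
\]
The first two formulas now imply the third for $j$ odd and $m+n\le1$. By Cramer's rule, \eqref{eq:rec} also holds for $j$ odd, and the same induction completes the proof of \eqref{eq:dict}.

The shift $j\to j+2b$ multiplies each coefficient of \eqref{eq:rec} by $\epsilon$. Hence $v_{j+2b}=\epsilon Mv_j$ for even $j$ and some matrix $M$. We have $\det M=1$ because $U^{0,0}_{2b}=\epsilon U^{0,0}_0$. Cross products give the statement for odd $j$. Finally,
\begin{align*}
\epsilon\,U^{0,0}_0\tr M&=\det(v_0,v_2,v_{2b+4})+\det(v_0,v_{2b+2},v_4)+\det(v_{2b},v_2,v_4),\\
U^{0,0}_0\tr M^{-1}&=\det(v_0,v_{2b+2},v_{2b+4})+\det(v_{2b},v_2,v_{2b+4})+\det(v_{2b},v_{2b+2},v_4).
\end{align*}
These are the left sides of \eqref{eq:closure}, so $\tr M=\tr M^{-1}=K$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cov}]
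We use the vectors of Proposition~\ref{prop:vectors} before rescaling. By \eqref{eq:rec}, the relations \eqref{eq:dict} determine them up to $SL_3$. The relations at $u+\pi$ are satisfied by $\sigma v_j(u)$, which proves the periodicity.

The relations at $u+\lambda$ are satisfied by $v_{j+1}(u)$. The frame of this sequence consists of $q_1$ and $\tilde q=(M-1)(M-\kappa^{-1})v_2$. The matrix $(M-1)(M-\kappa^{-1})$ is the adjugate of the singular matrix $\kappa-M$, so its $2\times2$ minors vanish. Hence $(v_1\cdot q_0)\,\tilde q=(v_1\cdot\tilde q)\,q_0$. The two coefficients are $Q_1(u)$ and $Q_0(u+\lambda)$, which are invertible. So $\tilde q$ and $q_0$ differ by a gauge factor, which proves the claim about shifts.

Before rescaling, \eqref{eq:a} reads
\begin{equation}\label{eq:araw}
\af_j=\frac{f_{j-3}}{f_{j-5}}\,\frac{Q_{j-2}Q_{j+1}}{Q_{j-1}Q_{j+2}} .
\end{equation}
By \eqref{eq:q}, $Q_{j+2b}=\epsilon\kappa^{-1}Q_j$. The product in \eqref{eq:aprod} therefore telescopes to $\epsilon\cdot\epsilon\kappa=\kappa$.

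Now let $u\to\ir\infty$ on a standard module, so that $f_{k+1}/f_k\to\theta=\eE^{-\ir N\lambda}$. By \eqref{eq:braid}, the recursion \eqref{eq:rec} for $\theta^{-j}v_j$ tends to the scalar recursion with characteristic roots $\eta,1,\eta^{-1}$. Here $\eta$ is not a root of unity. In a suitable basis, $v_{2k}$ thus tends to $\theta^{2k}(\eta^k,1,\eta^{-k})$. Up to nonzero scalar factors, the other limits are
\[
v_{2k+1}\to(\nu_1\eta^{-k},\nu_2,\nu_3\eta^k),\qquad q_0\to(1,0,0),\qquad q_1\to(0,0,1),
\]
with $\nu_1\nu_2\nu_3\ne0$. The limits of the $Q_j$ are nonzero. Every other limiting minor is a nonzero multiple of a Vandermonde determinant in distinct powers of $\eta$. So each minor is asymptotic to a nonzero scalar function, and is therefore invertible. Lastly, $Q_{j+2}/Q_j\to\theta^2/\eta$, and \eqref{eq:araw} gives $\af_j\to\eta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:conv}]
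Solve \eqref{eq:a} recursively for nonzero numbers $Q_j$. With $e_1,e_2,e_3$ the standard basis, take $v_0=e_1$, $v_1=e_3$, $q_0=Q_1e_3$ and $q_1=Q_0e_1$. Any other choice with the same pairings is equivalent under $SL_3$, because $v_0,q_0,v_1\times q_1$ is a basis with determinant $-Q_0Q_1$. Given $v_{j-1}$ and $v_j$, the equation $v_{j-1}\times v_{j+1}=v_j$ determines $v_{j+1}$ up to a multiple of $v_{j-1}$. Since $Q_{j-1}\ne0$, the value of $Q_{j+1}$ fixes this multiple. The same holds for decreasing $j$. So the $Q_j$ define a framed chain, which is unique up to $SL_3$.

Suppose that $Q'_j=g_jQ_j$ gives the same $\af_j$. Then $\chi_j=g_j/(g_{j-1}g_{j+1})$ has period $2$. Choose $\rho_0,\rho_1$ with $\chi_j=\rho_{j+1}/\rho_j^2$, where indices of $\rho$ are read modulo $2$. Then $\mu_j=g_j/\rho_{j+1}$ satisfies $\mu_{j-1}\mu_{j+1}=\mu_j$. Hence the two chains are gauge equivalent.

If \eqref{eq:aprod} holds, then $\af_{j+2b}=\af_j$, and this argument applies to $Q'_j=Q_{j+2b}$. In that case $\chi_j=\prod_{k=0}^{b-1}\af_{j+1+2k}=\kappa$, and we may take $\rho_0=\rho_1=\kappa^{-1}$. We obtain $M\in SL_3$ that satisfies \eqref{eq:q}, with $v_{j+2b}=\mu_jMv_j$ for $j$ even. It acts by $\kappa$ on the line spanned by $q_0$, which lies in $q_1^\perp$, and by $\kappa^{-1}$ on the quotient by $q_1^\perp$. The remaining eigenvalue is $1$.
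\end{proof}

\subsection{Local relations}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Relation \eqref{eq:switch} is the expansion of $\det(E_{ij})$, where $E_{ii}=0$. Relations \eqref{eq:ladder} and \eqref{eq:slide} follow by expanding $(v_{i-1}\times v_{i+1})\cdot(v_{k-1}\times v_{k+1})$ and $(v_{j-1}\times v_{j+1})\cdot(p_k\times p_i)$. Relation \eqref{eq:flip} is the pairing of $l_1$ with the linear relation between $p_1,\dots,p_4$.

The pairing $\br{i,k}$ can only be carried by an edge from $\{i,i+1\}$ to $\{k,k+1\}$, and $Q_i$ by an edge from $\{i,i+1\}$ to $\infty$. For a pairing that is removed or created in (b), (c) or (d), every such edge other than the diagonal crosses a side of the quadrilateral. It therefore suffices to check \eqref{eq:mut} for the triangles that take part in the move.

(a) Here $G_+\wedge G_-=\sum_{\rm cyclic}E_{21}E_{32}E_{13}\wedge E_{12}$. With $D'=\det(l_1,l_2,l_3)$, we find
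\[
\Omega'=\sum_{\rm cyclic}\Big(D'\wedge\frac{E_{21}}{E_{12}}+E_{21}\wedge E_{31}+\tfrac12E_{21}\wedge E_{12}\Big).
\]
This is \eqref{eq:thick} with the $p_i$ and $l_i$ exchanged.

(b) For $k-i$ even, set $R_\pm=\br{i\pm1,k}$ and $R'_\pm=\br{i,k\pm1}$. Both diagonals give these variables and the contribution
\[
R_-\wedge R_++R'_-\wedge R'_++\tfrac12\big(R'_+\wedge R_-+R_+\wedge R'_-\big).
\]
For $k-i$ odd, the contributions before and after the flip are
\[
\frac{G_+}{G_-}\wedge A-\tfrac12G_+\wedge G_-,\qquad \frac{G_-}{G_+}\wedge A'+\tfrac12G_+\wedge G_- .
\]

(c) Here $G_+=P^i_{j-1}P^k_{j+1}$ and $G_-=D$. After removing their common terms, the contributions before and after the slide are
\[
\frac{G_+}{G_-}\wedge A+D\wedge P^k_{j+1},\qquad \frac{G_-}{G_+}\wedge A'+P^i_{j-1}\wedge D .
\]
The last terms differ by $G_+\wedge G_-$, as required.

(d) Let $D_i$ be the determinant that omits $p_i$. The half-integer terms on the diagonal cancel, and \eqref{eq:thick} gives
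\[
X_{E_{13}}=\frac{E_{12}D_2}{E_{14}D_4},\qquad X_{E_{31}}=\frac{E_{34}D_4}{E_{32}D_2}.
\]
After these two variables are mutated, the contribution of the quadrilateral is
\[
\sum_{i\in\Z/4\Z}\Big(D_{i+2}\wedge\frac{E_{i,i+1}}{E_{i,i-1}}+E_{i,i+1}\wedge E_{i,i-1}+D_{i+1}\wedge D_i+\tfrac12E_{i,i+1}\wedge E_{i+1,i}\Big).
\]
It is cyclically symmetric. So it is also obtained from the other triangulation by mutating $E_{24}$ and $E_{42}$.
\end{proof}

\subsection{The sweep}

\begin{proof}[Proof of Proposition~\ref{prop:sweep}]
If two edges $(i,j)$ and $(i',j')$ had $i<i'<j<j'$, each of $i'$ and $j$ would be higher than the other. So the edges do not cross. Consecutive vertices of height $0$ are joined, and no finite edge is longer than $L$. A finite edge of length at least $2$ forms a triangle with the unique lowest vertex between its ends. Hence $\cT_k$ is a triangulation.

Add one to the heights in $\cT_\gamma$, so that $j$ has height $jc\bmod L$ in $\{1,\dots,L\}$. The vertex $0$ has maximal height, and $(-1,0,1)$ is a triangle. Throughout the algorithm, $(x,H)$ and $(-y,H')$ form a basis of the lattice $\{(j,z):z\equiv jc\bmod L\}$, with $xH'+yH=L$. Suppose that $H>H'$, and consider a point $(j,z)=m(x,H)+m'(-y,H')$ with $0<z\le H$. There are three possibilities:
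\begin{itemize}
\item $m\le0$ and $m'\ge1$, so that $j\le-y$;
\item $m\ge1$ and $m'\le-1$, so that $j\ge x+y$;
\item $(j,z)=(x,H)$.
\end{itemize}
Thus $x$ is the lowest vertex between $-y$ and $x+y$, and it is higher than both. So $(-y,x,x+y)$ is a triangle of $\cT_\gamma$, and the flip is possible. The case $H<H'$ is symmetric.

At the end, $H=H'=1$, $x=\gamma$ and $x+y=L$, so the last two flips are also possible. The new edges that remain belong to $\cT_0$. So do the untouched edges, because only the multiples of $L$ change their relative heights. The result is therefore $\cT_0$. The translates by $L\Z$ of each quadrilateral have disjoint interiors, so the corresponding moves commute.

No finite edge of $\cT_k$ passes over $k$. Hence every triangle is removed by some sweep, and is a translate of one met in the algorithm. As $x$ and $y$ are coprime, no triangle has sides $2,2,4$. After splitting, all the triangles are thus small, thin or thick.

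A finite quadrilateral of the sweep has three consecutive sides of lengths $z,z',z$, where $\{z,z'\}=\{x,y\}$. There are four cases.
\begin{itemize}
\item If $z,z'\ge3$, we need at most one switch and one thick flip. This is at most five mutations.
\item If $z\ge3$ and $z'\le2$, we need $z'$ slides, each preceded by at most one switch.
\item If $z\le2$ and $z'\ge3$, there are $z$ thin triangles on each of the two short sides. Moving one group past the other takes $z^2\le4$ thin flips.
\item If $z,z'\le2$, the variables and $\Omega$ do not change. To see this, put the first vertex at $0$. For $(z,z')=(1,1)$ there is no variable. For $(1,2)$, the only variable is $\br{-1,4}$ and the contribution to $\Omega$ is zero. For $(2,1)$, both diagonals give the variables $\br{0,5}$ and $\br{-1,4}$, with contribution $\frac12\br{0,5}\wedge\br{-1,4}$.
\end{itemize}
In the last two quadrilaterals, the finite sides have coprime lengths $x$ and $y$ with $x+y\ge4$, so $\max(x,y)\ge3$. They are treated as in the first two cases, with $z'=\min(x,y)$. Each of the $S$ flips thus costs at most five mutations.

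A slide prescribes the colour of its thick triangle. A thick flip takes its colour from the triangle containing $0$, which was created by the preceding flip. The colours created by a sweep are therefore independent of the earlier colours. So the colouring rule is well defined, and it commutes with translations.
\end{proof}

\subsection{Closure of the $\boldsymbol Y$-system}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Lifetimes.} A variable with smallest index $i$ is absent from $\cT_{i+2}$. Indeed, it needs either a finite edge passing over $i+2$ or an edge from $\{i,i+1\}$ to $\infty$. So every variable is created and later removed, with $\tau_i<L$, and $i\mapsto i'$ is a permutation.

This proves $\tau_i\le3c$ when $3c\ge L$. When $3c<L$, the algorithm passes through $(x,y)=(1,3)$, so no triangle is split. An edge of length at least $2$ with right end $k$ requires $k-1$ to be higher than $k$, so the height of $k$ is less than $c$. The same bound holds for an edge $(k,\infty)$. Each sweep raises the heights by one modulo $L$. A given variable allows at most two values of $k$, and so is present in at most $2c$ of the $L$ triangulations.

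\emph{The equations \eqref{eq:std}.} Let $A$ be the variable created by mutation $i$ at time $0$. By \eqref{eq:Xmut}, $X_A$ starts with the value $1/Y_i(u)$ and ends with the value $Y_{i'}(u-\tau_i\delta)$. In between, it is multiplied by the factors on the right side of \eqref{eq:std}. Translates of a mutation by $L\Z$ have equal ratios, because $L\lambda\in\pi\Z$. This proves \eqref{eq:std}. Each factor of each product $G_+G_-$ in the sweep contributes one factor to one equation, so there are at most $6n$ in total.

The same argument writes each $X_A$ in \eqref{eq:Z} as a product of the stated form. A variable containing $q_0$ or $q_1$ enters $G_\pm$ only in the last two flips of a sweep. These have at most ten mutations, which bounds the number of factors in $Z$.

\emph{Reduction to the functions $\af_j$.} Starting from $\cT_0$, flip the finite side of a triangle containing $\infty$ whenever its length exceeds $3$. We again treat all translates by $L\Z$ together. Each step is a slide or a thick flip, possibly preceded by a switch. Apart from small triangles, we are left with thin triangles $(j,j+1,\infty)$ and thick triangles $(j,j+3,\infty)$. Switch each thick one to the colour of $j$. For $j=0$, its determinant is $\br{0,2,\infty}=Q_1$, and \eqref{eq:thick} becomes
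\[
Q_1\wedge\frac{Q_3Q_0}{Q_2Q_{-1}}+Q_0\wedge Q_2+\tfrac12Q_3\wedge Q_2+\tfrac12Q_0\wedge Q_{-1}.
\]
This equals the sum of \eqref{eq:thin} over the three triangles $(j,j+1,\infty)$ with $j=0,1,2$. We have thus reached the \emph{fan}, whose variables are the $Q_j$, with
\[
\Omega=\sum_j\big(Q_{j-1}\wedge Q_{j+1}+Q_j\wedge Q_{j-1}\big),\qquad X_{Q_j}=\af_j .
\]
On $L$-periodic families, each mutation \eqref{eq:Xmut} is a birational map of $L$ quantities. So the family $(X_A)$ of $\cT_0$ equals $\Phi(\af)$ for a birational map $\Phi$.

\emph{The equation \eqref{eq:norm}.} Let $\deg A$ be the degree of $A$ in $q_1$. In each mutation, $G_+$, $G_-$ and $AA'$ have a common degree $d$. By \eqref{eq:Xmut}, the product of $X_B^{\deg B}$ over a period $2\ell$ is multiplied by
\[
Y^{-\deg A-\deg A'}(1+Y)^d(1+1/Y)^{-d}=1 .
\]
Comparing $\cT_0$ with the fan gives
\begin{equation}\label{eq:Za}
Z=\prod_{k=0}^{\ell-1}\af_{2k}.
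\end{equation}
Since $b$ divides $\ell$, \eqref{eq:aprod} yields \eqref{eq:norm}. This proves (i).

\emph{The general solution.} Let $\Psi$ be the birational map of the $X_A$ given by one sweep, where successive triangulations are identified by translation. An orbit of $\Psi$ whose ratios avoid $0$ and $-1$ gives a solution of \eqref{eq:std}. Conversely, given a solution, define $X_A$ from the creation of $A$ onwards by \eqref{eq:Xmut}. Equation \eqref{eq:std} says that $X_A$ equals the prescribed ratio when $A$ is removed. So the solutions are exactly these orbits.

Now take a positive $L$-periodic sequence $\af$ and its framed chain with $Q_j>0$. All the minors reached by mutations are then positive. The family $(X_A)$ of $\cT_{-\tau\gamma}$ is $\Phi(\Sigma^\tau\af)$, where $(\Sigma\af)_j=\af_{j-\gamma}$. Hence
\begin{equation}\label{eq:conj}
\Psi\circ\Phi=\Phi\circ\Sigma
\end{equation}
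holds on positive sequences, and therefore as an identity of birational maps. Together with \eqref{eq:Za} and $\gcd(\gamma,L)=1$, this proves (ii).
\end{proof}

\subsection{Bounds on the size}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
(i) We use the classical fact that $S$ is the number of triangles of the Farey tessellation crossed by the geodesic from $\infty$ to $c/L$, see~\cite{Series}. Let $d+1=\lceil\log_2(\psi(r)+2)\rceil$. The Stern-Brocot tree has $2^{d+1}-1>\psi(r)$ reduced fractions of depth at most $d$, while the projective line over $\Z/r\Z$ has $\psi(r)$ points. So two distinct fractions $x/y$ and $x'/y'$ have the same image there. It follows that $L=|xy'-x'y|$ is a positive multiple of $r$.

Each fraction forms a Farey triangle with its two parents. The two triangles in question are joined by a path of at most $2d+1$ adjacent triangles. The union of this path is convex, so it contains the geodesic from $x/y$ to $x'/y'$. Some element of $GL_2(\Z)$ sends $x/y$ to $\infty$ and $x'/y'$ to a reduced fraction $c/L\in(0,\frac12]$. It preserves the tessellation, so
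\[
S\le2d+1<2\log_2\big(\psi(r)+2\big)+1 .
\]
The claim follows from $n\le5S$ and $\psi(r)\le r(1+\ln r)$.

(ii) By Proposition~\ref{prop:cov}, the braid limits are chains with $\af_j=\eta$ and nonzero minors. So $\Phi$ and its inverse are regular at the corresponding points, and the $b$ solutions are distinct. A nearby constant solution is a fixed point of $\Psi$. By \eqref{eq:conj}, it comes from a constant sequence $\af$. Equation \eqref{eq:norm} gives $\af^\ell=\kappa^{\ell/b}$, which has finitely many roots. Hence the braid limits are isolated.

Finally, consider any system that resolves the braid limits, and let its equations have $d_1,\dots,d_k$ factors. For constant unknowns, clearing denominators gives polynomial equations of degrees at most $d_1,\dots,d_k$. B\'ezout's inequality~\cite{Heintz} bounds the number of their isolated common zeros by the product of the degrees. Therefore
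\[
b\le d_1d_2\cdots d_k\le2^{d_1+\dots+d_k},
\]
and the size is at least $\log_2b$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{Zam} Al.B.~Zamolodchikov, \emph{On the thermodynamic Bethe ansatz equations for reflectionless ADE scattering theories}, Phys. Lett. B \textbf{253} (1991) 391.

\bibitem{KP} A.~Kl\"umper, P.A.~Pearce, \emph{Conformal weights of RSOS lattice models and their fusion hierarchies}, Physica A \textbf{183} (1992) 304.

\bibitem{TS} M.~Takahashi, M.~Suzuki, \emph{One-dimensional anisotropic Heisenberg model at finite temperatures}, Prog. Theor. Phys. \textbf{48} (1972) 2187.

\bibitem{Tateo} R.~Tateo, \emph{New functional dilogarithm identities and sine-Gordon $Y$-systems}, Phys. Lett. B \textbf{355} (1995) 157.

\bibitem{KSS} A.~Kuniba, K.~Sakai, J.~Suzuki, \emph{Continued fraction TBA and functional relations in XXZ model at root of unity}, Nucl. Phys. B \textbf{525} (1998) 597, arXiv:math/9803056.

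\bibitem{MDP} A.~Morin-Duchesne, P.A.~Pearce, \emph{Fusion hierarchies, $T$-systems and $Y$-systems for the dilute $A_2^{(2)}$ loop models}, J. Stat. Mech. (2019), arXiv:1905.07973.

\bibitem{MDPR} A.~Morin-Duchesne, P.A.~Pearce, J.~Rasmussen, \emph{Fusion hierarchies, $T$-systems and $Y$-systems for the $A_2^{(1)}$ models}, arXiv:1809.07868.

\bibitem{BMS} F.~Boileau, A.~Morin-Duchesne, Y.~Saint-Aubin, \emph{Fusion hierarchies, $T$-systems and $Y$-systems for the dilute $A_2^{(2)}$ loop models on a strip}, arXiv:2211.09017.

\bibitem{MDKP} A.~Morin-Duchesne, A.~Kl\"umper, P.A.~Pearce, \emph{Groundstate finite-size corrections and dilogarithm identities for the twisted $A_1^{(1)}$, $A_2^{(1)}$ and $A_2^{(2)}$ models}, arXiv:2006.08233.

\bibitem{DPT} P.~Dorey, A.~Pocklington, R.~Tateo, \emph{Integrable aspects of the scaling $q$-state Potts models II: finite-size effects}, arXiv:hep-th/0208202.

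\bibitem{KLWZ} I.~Krichever, O.~Lipan, P.~Wiegmann, A.~Zabrodin, \emph{Quantum integrable models and discrete classical Hirota equations}, Commun. Math. Phys. \textbf{188} (1997) 267.

\bibitem{FT} D.~Fuchs, S.~Tabachnikov, \emph{Self-dual polygons and self-dual curves}, Funct. Anal. Other Math. \textbf{2} (2009) 203.

\bibitem{Suzuki} J.~Suzuki, \emph{Spinons in magnetic chains of arbitrary spins at finite temperatures}, J. Phys. A \textbf{32} (1999) 2341.

\bibitem{FMP} H.~Frahm, A.~Morin-Duchesne, P.A.~Pearce, \emph{Extended $T$-systems, $Q$ matrices and $T$-$Q$ relations for $s\ell(2)$ models at roots of unity}, arXiv:1812.01471.

\bibitem{GT} F.~Gliozzi, R.~Tateo, \emph{Thermodynamic Bethe ansatz and three-fold triangulations}, Int. J. Mod. Phys. A \textbf{11} (1996) 4051.

\bibitem{NS} T.~Nakanishi, S.~Stella, \emph{Wonder of sine-Gordon $Y$-systems}, arXiv:1212.6853.

\bibitem{FG1} V.~Fock, A.~Goncharov, \emph{Moduli spaces of local systems and higher Teichm\"uller theory}, Publ. Math. IH\'ES \textbf{103} (2006) 1.

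\bibitem{FG2} V.~Fock, A.~Goncharov, \emph{Moduli spaces of convex projective structures on surfaces}, Adv. Math. \textbf{208} (2007) 249.

\bibitem{SW} L.~Shen, D.~Weng, \emph{Cluster structures on double Bott-Samelson cells}, Forum Math. Sigma \textbf{9} (2021) e66.

\bibitem{FZ} S.~Fomin, A.~Zelevinsky, \emph{Cluster algebras IV: Coefficients}, Compos. Math. \textbf{143} (2007) 112.

\bibitem{Nak} T.~Nakanishi, \emph{Periodicities in cluster algebras and dilogarithm identities}, arXiv:1006.0632.

\bibitem{ABH} C.~Aistleitner, B.~Borda, M.~Hauke, \emph{On the distribution of partial quotients of reduced fractions with fixed denominator}, Trans. Amer. Math. Soc. \textbf{377} (2024).

\bibitem{Zhang} X.~Zhang, \emph{Expansion in $SL_2(\Z/q\Z)$ and Zaremba's conjecture}, arXiv:2605.02518.

\bibitem{Shk} I.D.~Shkredov, \emph{On some results of Korobov and Larcher and Zaremba's conjecture}, arXiv:2603.14116.

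\bibitem{Series} C.~Series, \emph{The modular surface and continued fractions}, J. London Math. Soc. \textbf{31} (1985) 69.

\bibitem{Heintz} J.~Heintz, \emph{Definability and fast quantifier elimination in algebraically closed fields}, Theoret. Comput. Sci. \textbf{24} (1983) 239.

\end{thebibliography}

\end{document}
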